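\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\W}{\mathsf W_4}
\numberwithin{equation}{section}

\title{Universality and classification of perturbed hard edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all limits, on the scale of the hard edge, of the smallest eigenvalues of $X^*TX+tD$. Here $X$ is an almost square real or complex matrix of iid entries with $2+\delta$ moments, $T$ is positive-definite and satisfies a non-degeneracy condition, and $D$ is an arbitrary Hermitian matrix. The limits do not depend on the law of the entries. Each is the spectrum of a hard edge operator plus an independent Olshanski--Vershik matrix. As functions of $t$, the eigenvalues follow the transition produced by Gaussian noise if and only if $D$ satisfies a Lindeberg condition. In particular, the kernels that Claeys and Doeraene found for GUE perturbations of Wishart matrices and of Ginibre products are universal in both summands: the factors need not be Gaussian, and the perturbation need not even be random.
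\end{abstract}

\section{Introduction}

We study the smallest eigenvalues of a large positive-definite random matrix to which a small Hermitian matrix is added, and we ask which features of the two summands remain visible in the limit. The basic example is $M=X^*X$, with $X$ an almost square matrix of independent standardized entries. The first few of its eigenvalues $\lambda_1(M)\le\dots\le\lambda_n(M)$ lie at distance of order $1/n$ from the hard edge at $0$. Tao and Vu \cite{TV} proved that their limit law does not depend on the entries, provided a sufficiently high moment is finite. An additive perturbation breaks the positivity which creates this edge.

Claeys and Doeraene \cite{CD} computed the outcome when both summands are exactly solvable. They take a polynomial ensemble with hard edge kernel $\K$, subject to convergence and growth conditions, and add an independent GUE matrix of critical size. The limiting kernel is then
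\begin{equation}\label{eq:CD}
\K^{\sigma}(x,y)=\frac1{2\pi i\sigma^2}\int_{i\R}\int_0^\infty \K(s,t)\,e^{((s-x)^2-(t-y)^2)/(2\sigma^2)}\,dt\,ds .
\end{equation}
Their examples include complex Wishart matrices and products of complex Ginibre matrices. In the Wishart case they also obtain the Airy kernel for larger perturbations, so that \eqref{eq:CD} describes the passage from a hard edge to a soft one. Claeys and Zhang \cite{CZ} recently found further deformations of the Bessel kernel in sums of random matrices.

These results rest on transformation formulas \cite{CKW,Kieburg,KR} which require complex matrices, a determinantal structure, and special unitarily invariant perturbations. Dyson Brownian motion \cite{LY,NeuschelVenker} allows more general $M$, but the perturbation is Gaussian. Work on the least singular value of sums \cite{CL}, and of products with a deterministic matrix \cite{Haggblom,LP}, concerns operations which preserve positivity. We know of no result which says whether \eqref{eq:CD} is universal, or what can replace it. We answer both questions for the model $X^*TX+D$ of Marchenko and Pastur \cite{MP}.

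\subsection*{The model}

All matrices have entries in $\F=\R$ ($\beta=1$) or $\F=\C$ ($\beta=2$). For $\F=\R$, Hermitian and unitary mean symmetric and orthogonal. Fix an integer $\nu\ge0$ and let $N=n+\nu$. Let $X$ be an $N\times n$ matrix of independent copies of a variable $\xi$ with
\begin{equation}\label{eq:xi}
\E\xi=0,\qquad \E|\xi|^2=1,\qquad \E|\xi|^{2+\delta}\le C_0,\qquad \E\xi^2=0\ \text{ if }\F=\C .
\end{equation}
The law of $\xi$ may depend on $n$, while $\delta>0$ and $C_0$ do not. Standard Gaussian vectors and matrices have independent Gaussian entries normalized as in \eqref{eq:xi}.

Let $T=T_n$ be a deterministic positive-definite $N\times N$ matrix, and let $w_1\ge w_2\ge\cdots$ be the eigenvalues of $(nT)^{-1}$. We assume that, as $n\to\infty$,
\begin{equation}\label{eq:T}
w_i\to\theta_i\quad(i\ge1),\qquad \sum_iw_i\to\theta_0+\sum_{i\ge1}\theta_i<\infty,
\end{equation}
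and that $\theta$ is \emph{non-degenerate}: either $\theta_0>0$, or $\theta_i>0$ for all $i\ge1$. If $T$ is scaled so that $\Tr T^{-1}=n$, the limits always exist along a subsequence. For $T=I$ we have $\theta=(1,0,0,\dots)$.

Multiples of the identity only shift the spectrum, so we take the perturbation $D_n$ to be a traceless Hermitian $n\times n$ matrix. List its positive and negative eigenvalues, padded with zeros, as
\[
\alpha^{(n)}_1\ge\alpha^{(n)}_2\ge\dots\ge0\ge\dots\ge\alpha^{(n)}_{-2}\ge\alpha^{(n)}_{-1}.
\]
For a sequence $\alpha$ and $\sigma\ge0$, we write $D_n\to\omega=(\alpha,\sigma)$ if
\begin{equation}\label{eq:D}
\alpha_j^{(n)}\to\alpha_j\quad(j\ne0),\qquad \|D_n\|_\HS^2\to\sigma^2+\sum_j\alpha_j^2<\infty .
\end{equation}
Here $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, and $\|\cdot\|$ will be the operator norm. Every sequence with bounded Hilbert--Schmidt norm has a subsequence which converges in this sense. Every ordered square-summable $\alpha$ and every $\sigma\ge0$ occur, already for diagonal matrices.

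\subsection*{Limits of the smallest eigenvalues}

Let $g_j\in\F^{\mathbb N}$ be independent standard Gaussian sequences. Let $\mathcal H$ be an independent infinite GOE or GUE matrix, with variance $1$ off the diagonal and $2/\beta$ on it. Define
\begin{equation}\label{eq:OV}
\D_\omega=\sigma\mathcal H+\sum_j\alpha_j(g_jg_j^*-I),
\end{equation}
where the series converges entrywise in $L^2$. For $\F=\C$ these are, up to scalar shifts, the ergodic unitarily invariant matrices of Pickrell \cite{Pickrell} and of Olshanski and Vershik \cite{OV}.

By a \emph{hard edge sequence} we mean a random sequence $\tau_1\ge\tau_2\ge\dots>0$ with $\sum_k\tau_k<\infty$. We take it independent of $\D_\omega$ and put $\Lambda=\operatorname{diag}(1/\tau_k)$. We define $\lambda_k(\Lambda+t\D_\omega)$ as the limit, for $s\to\infty$, of the $k$-th smallest eigenvalue of the upper left $s\times s$ corner. Section~\ref{sec:pencil} shows that this limit is almost surely finite. The symbol $\Rightarrow$ denotes convergence in distribution. For families of variables it refers to finite-dimensional distributions.

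\begin{theorem}\label{thm:main}
Let $M=X^*TX$, where \eqref{eq:xi} and \eqref{eq:T} hold and $\theta$ is non-degenerate. There is a hard edge sequence $\tau$, whose law depends only on $\F$, $\nu$ and $\theta$, such that the following holds for every sequence of deterministic traceless Hermitian matrices $D_n$.
\begin{itemize}
\item[(i)] {\bf (Universality)} If $D_n\to\omega$, then
\begin{equation}\label{eq:main}
\big(n\lambda_k(M+tD_n)\big)_{k\ge1,\,t\in\R}\ \Rightarrow\ \big(\lambda_k(\Lambda+t\D_\omega)\big)_{k\ge1,\,t\in\R}.
\end{equation}
\item[(ii)] {\bf (Classification)} If the left side of \eqref{eq:main} converges to any real-valued family, then $D_n\to\omega$ for some $\omega$. Different $\omega$ give different limits.
\item[(iii)] {\bf (Escape from the hard edge)} If $\|D_n\|_\HS\to\infty$, then $n\lambda_1(M+D_n)\to-\infty$ in probability.
\end{itemize}
\end{theorem}

\begin{remark}
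The limit in \eqref{eq:main} is the Gaussian perturbation $\Lambda+t\sigma\mathcal H$ if and only if
\begin{equation}\label{eq:Lindeberg}
\|D_n\|_\HS\to\sigma\qquad\text{and}\qquad\|D_n\|\to0 .
\end{equation}
This is Lindeberg's condition for the eigenvalues of $D_n$. The eigenvectors of $D_n$ and of $T$ play no role, although $X$ has no unitary invariance.
\end{remark}

\begin{remark}\label{rem:random}
The pair $(T_n,D_n)$ may be random and independent of $X$. If the quantities in \eqref{eq:T} and \eqref{eq:D} converge jointly in distribution, and $\theta$ is almost surely non-degenerate, then \eqref{eq:main} holds with random $(\theta,\omega)$. To see this, use Skorokhod's theorem to make these quantities converge almost surely, and condition on $(T_n,D_n)$.
\end{remark}

The theorem follows from a general criterion, in which invariance under permutations takes the place of a determinantal structure. Let $e_1,\dots,e_n$ be the standard basis of $\F^n$. Put $e_0=n^{-1/2}(e_1+\dots+e_n)$, and let $E_s$ be the matrix with columns $e_0,e_1,\dots,e_s$.

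\begin{lemma}\label{lem:main}
Let $M=M_n$ be positive-definite random $n\times n$ matrices whose laws are invariant under conjugation by permutation matrices. Assume that
\begin{enumerate}
\item there is a hard edge sequence $\tau$ such that, for every $s$,
\[
E_s^*M^{-1}E_s\Rightarrow\sum_{k\ge1}\tau_kh_kh_k^*,
\]
where the $h_k\in\F^{s+1}$ are independent standard Gaussian vectors, independent of $\tau$;
\item the variables $\frac1n\sum_{j=1}^n\big((M^{-1})_{jj}\big)^3$ are tight.
\end{enumerate}
Then statements (i)--(iii) of Theorem~\ref{thm:main} hold for $M$. Moreover, \eqref{eq:main} holds jointly with $\frac1n\Tr M^{-1}\Rightarrow\sum_k\tau_k$. If the $\tau_k$ are almost surely distinct, it also holds jointly with
\begin{equation}\label{eq:vectors}
(n\,u_k^*D_nu_k)_{k\ge1}\Rightarrow\big((\D_\omega)_{kk}\big)_{k\ge1},
\end{equation}
where $u_k$ is a unit eigenvector of $M$ for $\lambda_k(M)$.
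\end{lemma}

\begin{remark}
Tao and Vu \cite{TV} introduced the idea of reading off the hard edge from a small corner of $M^{-1}$, and of computing that corner by a projection and a central limit theorem. For Gaussian matrices, the representation in condition 1 is the ergodic decomposition studied in \cite{Assiotis}, following \cite{BO}. A corner does not see a perturbation satisfying \eqref{eq:Lindeberg}, whose effect is a fluctuation involving all $n$ coordinates. We capture this fluctuation by matching the columns of $M^{-1/2}$ with Gaussian vectors in $\ell^2$, in the spirit of H\'ajek's coupling for permutation statistics \cite{Hajek}. Permutations say nothing about the direction $e_0$. We control it, and the eigenvectors of $T$, by exposing one column at a time, as in Girko's method of perpendiculars \cite{Girko}.
\end{remark}

\section{Examples}

\subsection{Perturbed sample covariance matrices and products}

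Fix integers $m\ge1$ and $0=\nu_0\le\nu_1\le\dots\le\nu_m$. Let $Y=X_m\cdots X_1$, where the factors are independent and $X_j$ is an $(n+\nu_j)\times(n+\nu_{j-1})$ matrix of iid entries satisfying \eqref{eq:xi}. Different factors may have different entry laws. For complex Gaussian factors, the eigenvalues of $nY^*Y$ converge to the determinantal process with the Meijer G-kernel $\K_\nu$ of Kuijlaars and Zhang \cite{KZ}. For $m=1$ this is the Bessel kernel, rescaled by a factor $4$.

Let $H_n$ be any Hermitian matrix, deterministic or independent of $Y$, such that
\begin{equation}\label{eq:H}
n^{-1}\Tr H_n^2\to1,\qquad n^{-1/2}\Tr H_n\to0\qquad\text{in probability}.
\end{equation}
For $\epsilon_n>0$, put $S=n^{-m}Y^*Y+\epsilon_nH_n$ and $R_n=\epsilon_nn^{m+1/2}$.

\begin{theorem}\label{thm:products}
Statements (i)--(iii) of Theorem~\ref{thm:main} hold for $M=Y^*Y$, with a hard edge sequence whose law depends only on $\F$ and $\nu_1,\dots,\nu_m$. For $S$ we have the following regimes.
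\begin{itemize}
\item[(i)] {\bf (Sub-critical)} If $R_n\to0$, then $(n^{m+1}\lambda_k(S))_k\Rightarrow(1/\tau_k)_k$. For $\F=\C$ the limit is determinantal with kernel $\K_\nu$.
\item[(ii)] {\bf (Critical)} If $R_n\to\sigma>0$ and $n^{-1/2}\|H_n\|\to0$ in probability, then
\[
\big(n^{m+1}\lambda_k(S)\big)_k\Rightarrow\big(\lambda_k(\Lambda+\sigma\mathcal H)\big)_k .
\]
For $\F=\C$ the limit is determinantal, with the kernel \eqref{eq:CD} for $\K=\K_\nu$.
\item[(iii)] {\bf (Super-critical)} If $R_n\to\infty$, then $n^{m+1}\lambda_1(S)\to-\infty$ in probability.
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) applies to normalized Wigner matrices with fixed centred entry laws of finite variance. Indeed, truncation splits such a matrix into a part of bounded norm and a part whose Hilbert--Schmidt norm is a small multiple of $\sqrt n$. It applies equally to $H_n=\operatorname{diag}(1,-1,1,-1,\dots)$. Perturbations with large eigenvalues lead to the other limits. For example, if $f_n$ is a unit vector and $D_n=a(f_nf_n^*-I/n)$, then $\D_\omega=a(gg^*-I)$.
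\end{remark}

\begin{remark}
Part (iii) only shows that the critical scale is sharp. We do not determine the fluctuations in the super-critical regime, where the Airy kernel is known for GUE perturbations of complex Wishart matrices \cite{CD}.
\end{remark}

\subsection{Eigenvectors at the hard edge}

\begin{theorem}\label{thm:vectors}
Let $M=X^*X$, with $X$ as in \eqref{eq:xi}. If $D_n\to\omega$, then \eqref{eq:vectors} holds. In particular:
\begin{itemize}
\item[(i)] for deterministic unit vectors $f_n$, the variables $n|f_n^*u_k|^2$, $k\ge1$, converge to the squared moduli of independent standard Gaussians;
\item[(ii)] for deterministic traceless Hermitian $A_n\ne0$ with $\|A_n\|=o(\|A_n\|_\HS)$, the variables $n\,u_k^*A_nu_k/\|A_n\|_\HS$, $k\ge1$, converge to independent centred normal variables of variance $2/\beta$.
\end{itemize}
\end{theorem}

Part (ii) is a hard edge counterpart of the Gaussian fluctuations in quantum unique ergodicity for Wigner matrices \cite{BL,CES}.

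\subsection{Perturbed invariant ensembles}

\begin{theorem}\label{thm:invariant}
Let $M_n$ be positive-definite, with a law invariant under unitary conjugation. Suppose that $(1/(n\lambda_k(M_n)))_{k\le n}$, padded with zeros, converges in distribution in $\ell^1$ to a hard edge sequence. Then all conclusions of Lemma~\ref{lem:main} hold.
\end{theorem}

\subsection*{Outline}

Section~\ref{sec:lemma} proves Lemma~\ref{lem:main}. Section~\ref{sec:theorem} verifies its two conditions for $X^*TX$, which gives Theorem~\ref{thm:main}. Section~\ref{sec:applications} treats the examples.

\section{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

\subsection{Eigenvalues of operator pencils}\label{sec:pencil}

For compact self-adjoint operators $B$ and $\Sigma\ge0$ on a Hilbert space, let
\[
\mu_k(B,\Sigma)=\inf\{z\in\R:\ I+B-z\Sigma\text{ has at least $k$ negative eigenvalues}\}.
\]
This number is unchanged if both operators are conjugated by a unitary map, or extended by zero to a larger space.

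\begin{lemma}\label{lem:pencil}
If $\Sigma$ is injective on $\ell^2$, then $\mu_k(B,\Sigma)$ is finite and tends to $+\infty$ with $k$. Moreover, $\mu_k$ is continuous at $(B,\Sigma)$ in the operator norm.
\end{lemma}

\begin{proof}
Let
\[
\ell_k(z)=\inf_{\dim L=k}\ \max_{v\in L,\,|v|=1}v^*(I+B-z\Sigma)v .
\]
There are at least $k$ negative eigenvalues exactly when $\ell_k(z)<0$. The function $\ell_k$ is non-increasing in $z$ and continuous in $(z,B,\Sigma)$. Since $\Sigma$ is positive-definite on each finite-dimensional subspace, $\ell_k(z)\to-\infty$ as $z\to+\infty$. If $\ell_k(z)<1$, the infimum is attained on a span of eigenvectors, so $\ell_k(z')<\ell_k(z)$ for all $z'>z$.

We claim that $\ell_k(z)>0$ for very negative $z$. Otherwise there are unit vectors $v_p$ with $v_p^*(I+B+p\Sigma)v_p\le1/2$ for $p=1,2,\dots$. Then $\Sigma^{1/2}v_p\to0$, so $v_p\to0$ weakly and $Bv_p\to0$. This is a contradiction.

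Thus $\ell_k$ has exactly one zero, where it changes sign. This gives finiteness and continuity. Finally, for each $z$ there are only finitely many negative eigenvalues, so $\mu_k\to+\infty$.
\end{proof}

Identify $\tau$ with a diagonal operator on $\ell^2$, and set
\[
B_\omega=\tau^{1/2}\D_\omega\tau^{1/2}.
\]
The entries of $\D_\omega$ have bounded second moments, so $\E(\|B_\omega\|_\HS^2\mid\tau)\le C(\sum_k\tau_k)^2$. Hence $B_\omega$ is almost surely compact. Let $\Pi_s$ project onto the first $s$ coordinates. By Sylvester's law of inertia, $\mu_k(t\Pi_sB_\omega\Pi_s,\Pi_s\tau\Pi_s)$ is the $k$-th eigenvalue of the $s\times s$ corner of $\Lambda+t\D_\omega$. Lemma~\ref{lem:pencil} therefore gives
\begin{equation}\label{eq:limitpencil}
\lambda_k(\Lambda+t\D_\omega)=\mu_k(tB_\omega,\tau).
\end{equation}
For finite $n$, let $a_j=M^{-1/2}e_j$ for $0\le j\le n$, and put
\[
B_n=\sum_{i,j=1}^n(D_n)_{ij}a_ia_j^*,\qquad \Sigma_n=\frac1n\sum_{j=1}^na_ja_j^*=\frac1nM^{-1}.
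\]
Since $I+tB_n-z\Sigma_n=M^{-1/2}(M+tD_n-z/n)M^{-1/2}$, we have
\begin{equation}\label{eq:finitepencil}
n\lambda_k(M+tD_n)=\mu_k(tB_n,\Sigma_n).
\end{equation}
It remains to find the limit of $(B_n,\Sigma_n)$ up to unitary equivalence.

\subsection{Quadratic forms under a random permutation}

For vectors $x_1,\dots,x_n$ in a Hilbert space, write
\[
[x]=\Big(\frac1n\sum_j|x_j|^4\Big)^{1/4}+\Big|\frac1{\sqrt n}\sum_jx_j\Big| .
\]

\begin{lemma}\label{lem:perm}
Let $n\ge4$, let $D$ be traceless and Hermitian, and let $\pi$ be a uniform random permutation. With an absolute constant $C$,
\[
\E\Big\|\sum_{i,j}D_{ij}\,x_{\pi(i)}y_{\pi(j)}^*\Big\|_\HS^2\le C\,\|D\|_\HS^2\,[x]^2\,[y]^2 .
\]
\end{lemma}

\begin{proof}
Assume $\|D\|_\HS=[x]=[y]=1$. We bound the diagonal and off-diagonal parts separately. Put $z_j=x_jy_j^*$. Since $\sum_iD_{ii}=0$,
\[
\E\Big\|\sum_iD_{ii}z_{\pi(i)}\Big\|_\HS^2=\sum_iD_{ii}^2\,\Big(\E\|z_{\pi(1)}\|_\HS^2-\E\Tr z_{\pi(1)}^*z_{\pi(2)}\Big)\le2 .
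\]
The second moment of the off-diagonal part is
\[
\sum_{i\ne j,\ k\ne l}D_{ij}\overline{D_{kl}}\ \E\big(x_{\pi(k)}^*x_{\pi(i)}\ y_{\pi(j)}^*y_{\pi(l)}\big).
\]
Group the terms by the pattern of coincidences among $i,j,k,l$. A pattern has $2+r$ distinct indices, with $r\in\{0,1,2\}$. Each of the pairs $(i,j)$, $(k,l)$ leaves at most $n^r$ choices for the other. So the sum of $|D_{ij}D_{kl}|\le\frac12(|D_{ij}|^2+|D_{kl}|^2)$ over the pattern is at most $n^r$.

The expectation is constant on the pattern. It equals $O(n^{-2-r})$ times a sum over distinct values of the $2+r$ indices. By inclusion--exclusion, this sum is a bounded linear combination of unrestricted sums, each associated with a partition of the four indices into blocks of equal indices. A block of size one is summed first and contributes a vector of norm at most $\sqrt n$. A larger block contributes a factor at most $n$, by H\"older's inequality. Every unrestricted sum is therefore at most $n^2$ in modulus, and the expectation is $O(n^{-r})$.
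\end{proof}

\subsection{Convergence}

Let $\hat a_j=\tau^{1/2}\hat g_j\in\ell^2$ for $j\ge0$, with independent standard Gaussian sequences $\hat g_j$. Condition 1 says that the Gram matrix of $a_0,\dots,a_s$ converges in distribution to that of $\hat a_0,\dots,\hat a_s$. Almost surely, $\hat a_1,\hat a_2,\dots$ are linearly independent and have dense span.

Let $U_n:\F^n\to\ell^2$ be the isometry which sends the Gram--Schmidt orthonormalization of $a_1,\dots,a_n$ to the first $n$ basis vectors. Let $U$ be the unitary operator obtained in the same way from $\hat a_1,\hat a_2,\dots$. Define
\[
\rho_n=\frac1n\sum_{j=1}^n\delta_{U_na_j},\qquad \gamma_n=U_na_0=\sqrt n\int x\,d\rho_n(x),\qquad \gamma=U\hat a_0,
\]
and let $\rho$ be the centred Gaussian measure with covariance $\Sigma=U\tau U^*$ (circularly symmetric if $\F=\C$). Given $\tau$, the operator $U$ is independent of $\hat a_0$. Hence, given $\rho$, the vector $\gamma$ has law $\rho$.

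\medskip\noindent\emph{Step 1: the empirical measure.} We claim that
\begin{equation}\label{eq:empirical}
(\rho_n,\gamma_n)\Rightarrow(\rho,\gamma),
\end{equation}
where measures on $\ell^2$ carry the Wasserstein metric $\W$ of order $4$.

Fix $s$ and let $b_j=\Pi_sU_na_j$. This vector is a continuous function of the Gram matrix of $a_1,\dots,a_s,a_j$, wherever the first $s$ vectors are linearly independent. By condition 1, $b_0,b_{s+1},b_{s+2},\dots$ converge jointly in distribution. Given $\tau,\hat a_1,\dots,\hat a_s$, their limits are independent with law $\Pi_s\rho$, the image of $\rho$ under $\Pi_s$. Permuting the indices larger than $s$ preserves the joint law of the $b_j$. Thus, for bounded continuous functions $\phi_0,\dots,\phi_r$,
\begin{align*}
\E\Big(\phi_0(b_0)\prod_{i=1}^r\int\phi_i\,d(\Pi_s\rho_n)\Big)
&=\E\Big(\phi_0(b_0)\prod_{i=1}^r\phi_i(b_{s+i})\Big)+O(1/n)\\
&\to\E\Big(\phi_0(\Pi_s\gamma)\prod_{i=1}^r\int\phi_i\,d(\Pi_s\rho)\Big).
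\end{align*}
Condition 2 says that $\int|x|^6d\rho_n$ is tight, so the measures $\Pi_s\rho_n$ on $\F^s$ are tight for $\W$. The functionals above determine a law. Therefore $(\Pi_s\rho_n,\Pi_s\gamma_n)\Rightarrow(\Pi_s\rho,\Pi_s\gamma)$.

Let $r_j$ be the distance from $a_j$ to the span of $a_1,\dots,a_s$. Then $|\gamma_n-\Pi_s\gamma_n|=r_0$. For every $L>0$,
\[
\W(\rho_n,\Pi_s\rho_n)^4\le\frac1n\sum_{j>s}r_j^4\le\frac1n\sum_{j>s}\min(r_j,L)^4+\frac1{L^2}\int|x|^6d\rho_n .
\]
The last term is small in probability for large $L$, uniformly in $n$. The preceding term has mean at most $\E\min(r_{s+1},L)^4$. As $n\to\infty$, both $r_0$ and $r_{s+1}$ converge in distribution to the distance from $\hat a_0$ to the span of $\hat a_1,\dots,\hat a_s$. This distance tends to zero as $s\to\infty$. The claim follows from \cite[Theorem 3.2]{Billingsley}.

\medskip\noindent\emph{Step 2: replacement by Gaussian vectors.} By Skorokhod's theorem, assume that \eqref{eq:empirical} holds almost surely. If $x_1,\dots,x_n$ are the atoms of $\rho_n$ in uniformly random order, then their Gram matrix has the law of $M^{-1}$, by permutation invariance. The Gram matrix determines $(B_n,\Sigma_n)$ up to unitary equivalence and extension by zero. We may therefore build $B_n$ and $\Sigma_n$ from the $x_j$. Convergence in $\W$ gives $\Sigma_n=\int xx^*d\rho_n\to\Sigma$ in trace norm.

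We choose the order as follows. Given all the variables in \eqref{eq:empirical}, draw $y_1,\dots,y_n$ independently from $\rho$. Order the atoms so as to minimize $\sum_j|x_j-y_j|^4$, and break ties uniformly. This order is uniformly random, and the pairs $(x_j,y_j)$ are exchangeable. Moreover,
\[
\frac1n\sum_j|x_j-y_j|^4=\W\Big(\rho_n,\frac1n\sum_j\delta_{y_j}\Big)^4\to0
\]
in probability, because both measures converge to $\rho$. Now correct the mean by setting
\[
y_j'=y_j-\frac1n\sum_iy_i+\frac{\gamma}{\sqrt n}.
\]
The mean of a Gaussian sample is independent of the centred sample. Given $\rho$, the vector $\gamma$ has law $\rho$ and is independent of the $y_j$. Hence, given $\rho$, the $y_j'$ are again independent with law $\rho$.

We have $n^{-1/2}\sum_j(x_j-y_j')=\gamma_n-\gamma$. Thus $[x-y']\to0$ in probability, while $[x]$ and $[y']$ are tight. Apply Lemma~\ref{lem:perm} conditionally on the unordered collection of pairs $(x_j,y_j')$. It shows that
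\begin{equation}\label{eq:replace}
B_n-\sum_{i,j}(D_n)_{ij}\,y_i'(y_j')^*=\sum_{i,j}(D_n)_{ij}\Big((x_i-y_i')x_j^*+y_i'(x_j-y_j')^*\Big)\to0
\end{equation}
in probability, in the Hilbert--Schmidt norm.

\medskip\noindent\emph{Step 3: the Gaussian sum.} Condition on $\rho$, and use an orthonormal basis in which $\Sigma=\tau$. Diagonalize $D_n$. By unitary invariance of the Gaussian sample and by $\Tr D_n=0$, the Gaussian sum in \eqref{eq:replace} has the law of
\[
\tau^{1/2}\Big(\sum_j\alpha_j^{(n)}(g_jg_j^*-I)\Big)\tau^{1/2}.
\]
Choose $J_n\to\infty$ so slowly that $\sum_{|j|\le J_n}(\alpha_j^{(n)}-\alpha_j)^2\to0$. The terms with $|j|\le J_n$ converge entrywise to the series in \eqref{eq:OV}. The remaining coefficients tend to zero uniformly, and their squares sum to $\sigma^2+o(1)$. Since $gg^*-I$ and $\mathcal H$ have the same covariance, the central limit theorem shows that the remaining terms converge to $\sigma\mathcal H$ on each finite corner.

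The $(k,l)$ entry of the displayed operator has second moment at most $2\|D_n\|_\HS^2\tau_k\tau_l$, which is summable. The operator therefore converges in distribution to $B_\omega$ in the Hilbert--Schmidt norm.

Up to unitary equivalence, we have shown that $(B_n,\Sigma_n)\Rightarrow(B_\omega,\tau)$, with the trace norm in the second component. Statement (i) follows from \eqref{eq:limitpencil}, \eqref{eq:finitepencil} and Lemma~\ref{lem:pencil}. The convergence of $\frac1n\Tr M^{-1}=\Tr\Sigma_n$ follows as well. Finally, $u_k$ is an eigenvector for the $k$-th largest eigenvalue of $\Sigma_n$, and
\[
n\,u_k^*D_nu_k=\frac{u_k^*B_nu_k}{u_k^*\Sigma_nu_k}.
\]
This function of the pair is continuous where that eigenvalue is simple and positive, which gives \eqref{eq:vectors}.

\subsection{Escape and classification}\label{sec:converse}

The arguments here use only statement (i) and $M\ge0$. For any Hermitian $D$ and $0<t\le R$,
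\begin{equation}\label{eq:monotone}
\lambda_1(M+tD)<0\quad\text{implies}\quad\lambda_1(M+RD)\le\lambda_1(M+tD),
\end{equation}
because a minimizing vector $v$ has $v^*Dv<0$.

Suppose that $R_n=\|D_n\|_\HS\to\infty$. Every subsequence has a further subsequence along which $D_n/R_n\to\omega$, with $\sigma^2+\sum_j\alpha_j^2=1$. The diagonal entries of $\D_\omega$ are iid, centred and not constant, so almost surely one of them is negative. Hence $\lambda_1(\Lambda+t\D_\omega)\to-\infty$ as $t\to+\infty$. By (i) and \eqref{eq:monotone}, for all $L,t>0$,
\[
\liminf_{n}\Prob\big(n\lambda_1(M+D_n)<-L\big)\ge\Prob\big(\lambda_1(\Lambda+t\D_\omega)<-L\big)
\]
along the subsequence. Letting $t\to\infty$ proves (iii).

If the left side of \eqref{eq:main} converges, then $\|D_n\|_\HS$ is bounded, by (iii) applied to subsequences. By compactness and (i), statement (ii) will follow once we show that the law of the limit determines $\omega$.

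The values at $t=0$ determine $\tau_1$ and its multiplicity $r$. For $|t|\,\|B_\omega\|<1$, the numbers $1/\mu_k(tB_\omega,\tau)$ are the eigenvalues of
\[
\tau^{1/2}(I+tB_\omega)^{-1}\tau^{1/2}=\tau-t\,\tau^{1/2}B_\omega\tau^{1/2}+O(t^2).
\]
First order perturbation theory gives
\[
\frac{d}{dt}\Big|_{t=0}\ \sum_{k\le r}\frac1{\lambda_k(\Lambda+t\D_\omega)}=-\tau_1^2\sum_{k\le r}(\D_\omega)_{kk}.
\]
So the limit determines the conditional law of $\sum_{k\le r}(\D_\omega)_{kk}$ given $r$. Its characteristic function is the $r$-th power of
\[
e^{-\sigma^2u^2/\beta}\prod_je^{-i\alpha_ju}\,(1-2i\alpha_ju/\beta)^{-\beta/2}.
\]
The logarithmic derivative is meromorphic in $u$. Its poles and residues determine the non-zero $\alpha_j$ with their multiplicities, and the remaining factor determines $\sigma$. This completes the proof of Lemma~\ref{lem:main}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:theorem}

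We may assume that $\delta\le2$ and that $\xi$ has a density. For the latter, replace $\xi$ by $(1-\varepsilon_n^2)^{1/2}\xi+\varepsilon_ng$, with $g$ an independent standard Gaussian. Choose $\varepsilon_n>0$ so small that $M$ changes by at most $n^{-3}$ in norm, with probability tending to one. By Weyl's inequality, this does not affect statements (i)--(iii). The two additional conclusions of Lemma~\ref{lem:main} also transfer back to the original matrix. Indeed, $\lambda_1(M)$ is of order $1/n$, and so is each of the first few gaps when the $\tau_k$ are distinct.

Now $M$ is almost surely positive-definite, and its law is invariant under permutations. We have to verify conditions 1 and 2. The constants $c,C,\kappa$ in the next subsection depend only on $\delta$ and $C_0$, unless a subscript indicates otherwise.

\subsection{Random orthogonal complements}

Let $x\in\F^d$ have independent coordinates. Either all of them have the law of $\xi$, or the first equals $1$ and the others have the law of $\xi$. In both cases $\E xx^*=I$. Let $x_1,x_2,\dots$ be independent copies of $x$, and let $P_k$ project onto the orthogonal complement of $x_1,\dots,x_{d-k}$. For $1\le k\le d$ it has rank $k$ almost surely.

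\begin{lemma}\label{lem:moments}
There is $\kappa>0$ such that, for every integer $p\ge1$, every unit vector $f$ and all $1\le k\le d$,
\[
\Big|\,\E\Big(\frac dk\,f^*P_kf\Big)^p-1\Big|\le C_p\,k^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Fix a projection $P$ of rank $j\ge2$ and a unit vector $v$ in its range. Put
\[
A=|v^*x|^2,\qquad Q=\frac{|Px|^2}{j},\qquad \eta=\frac{|v^*x|^2}{|Px|^2}\in[0,1],\qquad b=1+\frac\delta2 .
\]
Then $\E A=1$, and we claim that
\begin{equation}\label{eq:three}
\E A^b\le C,\qquad \E|Q-1|^b\le Cj^{1-b},\qquad \Prob(Q<1/16)\le Ce^{-cj}.
\end{equation}
The first bound is Rosenthal's inequality. For the second, write
\[
|Px|^2-j=\sum_iP_{ii}(|x(i)|^2-1)+\sum_{i\ne l}P_{il}\overline{x(i)}x(l).
\]
By the von Bahr--Esseen inequality \cite{vBE}, the $b$-th absolute moment of the first sum is at most $C\sum_iP_{ii}^b\le Cj$. The second sum has second moment at most $C\sum_{i,l}|P_{il}|^2=Cj$.

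For the third bound we follow \cite[Section 5]{TVK}. Choose $L$, depending only on $\delta$ and $C_0$, such that $\Prob(|\xi|\le L)\ge3/4$ and the conditional variance of $\xi$ on this event is at least $1/2$. Let $J$ be the set of non-constant coordinates with $|x(i)|\le L$. By Hoeffding's inequality, $\sum_{i\in J}P_{ii}\ge j/2$ outside an event of probability $Ce^{-cj}$. Condition on such a $J$ and on the coordinates outside it. Then $|Px|$ is a convex $1$-Lipschitz function of independent variables bounded by $L$, and its mean square is at least $j/4$. By Talagrand's inequality \cite[Theorem 2.1.13]{Tao}, it deviates from its median by more than $u$ with probability at most $Ce^{-cu^2}$. The median is therefore at least $\sqrt j/2-C$, and the bound follows.

Since $j\eta=A/Q$ and $j\eta\le j$, we have
\[
|j\eta-A|\le CA\min(1,|Q-1|)+j\,1_{\{Q<1/16\}}.
\]
The exponent conjugate to $b$ is at least $b$. So H\"older's inequality and \eqref{eq:three} give $\E|j\eta-A|\le Cj^{-\kappa}$, with $\kappa=(b-1)^2/b$. Also
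\[
\E\eta^2\le\E\eta^b\le\E(16A/j)^b+Ce^{-cj}\le Cj^{-1-\kappa}.
\]
Consequently, uniformly in $P$ and $v$,
\begin{equation}\label{eq:onestep}
\E(1-\eta)^p=1-\frac pj+O_p(j^{-1-\kappa})=\Big(1-\frac1j\Big)^p\big(1+O_p(j^{-1-\kappa})\big).
\end{equation}

Now $P_{j-1}=P_j-P_jxx^*P_j/|P_jx|^2$, where $x=x_{d-j+1}$ is independent of $P_j$. If $P_jf\ne0$, this gives $f^*P_{j-1}f=(1-\eta)f^*P_jf$, with $P=P_j$ and $v=P_jf/|P_jf|$. If $P_jf=0$, both quadratic forms vanish. Apply \eqref{eq:onestep} for $j=k+1,\dots,d$. The lemma follows because $\prod_{j=k+1}^d(1-1/j)=k/d$ and $\sum_{j>k}j^{-1-\kappa}\le Ck^{-\kappa}$.
\end{proof}

Let $V_k$ be a $d\times k$ matrix whose columns are a uniformly random orthonormal basis of the range of $P_k$. By Lemma~\ref{lem:moments}, $\E\sum_i(P_k)_{ii}^2\le Ck^2/d$. For fixed $k$, the largest row norm of $V_k$ therefore tends to zero in probability as $d\to\infty$. Lyapunov's central limit theorem gives, for an independent copy $x$,
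\begin{equation}\label{eq:clt}
\text{the law of $V_k^*x$, given $V_k$, tends in probability to the standard Gaussian law.}
\end{equation}

\begin{lemma}\label{lem:isotropy}
Fix $k$ and $r$, and let $f_1,\dots,f_r$ be deterministic orthonormal vectors, which may depend on $d$. As $d\to\infty$, the vectors $\sqrt d\,V_k^*f_i$ converge jointly in distribution to independent standard Gaussian vectors in $\F^k$.
\end{lemma}

For $k=r=1$ and symmetric sub-Gaussian entries, this is a result of Nguyen and Vu \cite{NV}.

\begin{proof}
Fix $K>k$ and put $R=\sqrt{d/K}\,V_K^*(f_1,\dots,f_r)$. Lemma~\ref{lem:moments} for $p=1,2$, together with polarization, gives
\[
\E\|R^*R-I\|^2\le C_rK^{-\kappa}.
\]
We may write $V_k=V_KO$. The columns of $O$ are a uniformly random orthonormal basis of the orthogonal complement, in $\F^K$, of the vectors $V_K^*x_j$ with $d-K<j\le d-k$. By \eqref{eq:clt}, the law of $O$ given $V_K$ tends to the uniform law on $K\times k$ isometries. This is the law of $G(G^*G)^{-1/2}$, with $G$ a standard Gaussian $K\times k$ matrix.

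So every subsequential limit of $\sqrt d\,V_k^*(f_1,\dots,f_r)=\sqrt K\,O^*R$ can be written as $(G^*G/K)^{-1/2}G^*R$. Here $R$ is independent of $G$ and satisfies the displayed bound. The matrix $G^*R$ has the law of $G_0(R^*R)^{1/2}$, with $G_0$ a standard Gaussian $k\times r$ matrix. Letting $K\to\infty$ shows that the limit has the law of $G_0$.
\end{proof}

\begin{lemma}\label{lem:sum}
For each $n$, let $\zeta_0,\zeta_1,\dots$ be finitely many random vectors in $\F^k$, with sixth moments bounded uniformly in $n$ and in the index. Suppose that any fixed number of them, with distinct indices which may depend on $n$, converge to independent standard Gaussian vectors. If deterministic weights $w_1\ge w_2\ge\dots\ge0$ satisfy \eqref{eq:T}, then
\[
\Big(\zeta_0,\ \sum_{i\ge1}w_i\zeta_i\zeta_i^*\Big)\Rightarrow\Big(h_0,\ \theta_0I+\sum_{i\ge1}\theta_ih_ih_i^*\Big),
\]
where the $h_i\in\F^k$ are independent standard Gaussian vectors.
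\end{lemma}

\begin{proof}
By uniform integrability, $\E\Tr(\zeta_i\zeta_i^*-I)(\zeta_l\zeta_l^*-I)\to0$ uniformly over $i\ne l$. Since $\sum_iw_i$ is bounded,
\[
\E\Big\|\sum_{i>r}w_i(\zeta_i\zeta_i^*-I)\Big\|_\HS^2=O\Big(\sum_{i>r}w_i^2\Big)+o(1)=O(1/r)+o(1).
\]
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Verification of condition 2}

Let $X_0$ consist of the first $n$ rows of $X$. Let $p_j$ be the squared norm of row $j$ of $X_0^{-1}$, and let $q_i$ be the squared norm of column $i$. In this subsection, $\|\cdot\|_r$ is the $L^r$ norm for the uniform probability measure on $\{1,\dots,n\}$. Write $a=\|p\|_1=\|q\|_1$.

Column $i$ of $X_0^{-1}$ is orthogonal to the conjugates of all rows of $X_0$ except row $i$. Write $|(X_0^{-1})_{ji}|^2=q_i\,\psi_i(j)/n$. Lemma~\ref{lem:moments} with $k=1$ gives $\E\psi_i(j)^4\le C$. By the Minkowski and Cauchy--Schwarz inequalities, followed by interpolation,
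\[
\|p\|_4\le\frac1n\sum_iq_i\|\psi_i\|_4\le K\|q\|_2\le K\,a^{1/3}\|q\|_4^{2/3},\qquad K^2=\frac1n\sum_i\|\psi_i\|_4^2 .
\]
The variable $K$ is tight. Exchanging rows and columns gives $\|q\|_4\le K'a^{1/3}\|p\|_4^{2/3}$, with $K'$ tight. Hence the ratio
\[
\chi=\max(\|p\|_4,\|q\|_4)/a
\]
is at most $\max(K,K')^3$, and is tight.

On the event $\chi\le L$, the Paley--Zygmund inequality shows that $p_j\ge a/2$ for a fraction at least $1/(4L^2)$ of the indices. Thus
\[
\Prob(a>2u,\ \chi\le L)\le4L^2\,\Prob(p_1>u).
\]
Now $1/p_1$ is the squared distance from the first column of $X_0$ to the span of the others. By \eqref{eq:clt}, it converges in distribution to the squared modulus of a standard Gaussian. So $a$ is tight, and therefore $\|p\|_4$ is tight.

Let $X^{(j)}$ be column $j$ of $X$. Let $P^{(j)}$ project onto the orthogonal complement of the other columns, which has dimension $\nu+1$. Deleting rows can only decrease distances, so $|P^{(j)}X^{(j)}|^2\ge1/p_j$. If $y\in\F^n$ has $y_j=1$, then
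\[
\frac1{p_j}\le|P^{(j)}Xy|^2\le\Tr(P^{(j)}T^{-1})\ y^*My .
\]
The minimum of $y^*My$ over such $y$ is $1/(M^{-1})_{jj}$. Hence
\[
(M^{-1})_{jj}\le p_j\Tr(P^{(j)}T^{-1}).
\]
Let $f_i$ be orthonormal eigenvectors of $T$, ordered like the $w_i$. Then $\Tr(P^{(j)}T^{-1})=\sum_iw_i\,nf_i^*P^{(j)}f_i$. This variable has bounded twelfth moment, by Lemma~\ref{lem:moments} and Minkowski's inequality. H\"older's inequality with $\frac13=\frac14+\frac1{12}$ now gives condition 2.

\subsection{Verification of condition 1}\label{sec:cond1}

Add a row of ones on top of $X$, and call the resulting columns $x_j=(1,X^{(j)})\in\F^{d}$, with $d=N+1$. Let $f_0$ be the new coordinate vector, and regard the eigenvectors $f_i$ of $T$ as vectors of $\F^d$ orthogonal to $f_0$. Fix $s$ and put $k=s+\nu+1$. Let the columns of $V$ be a uniformly random orthonormal basis of the orthogonal complement of $x_{s+1},\dots,x_n$. Then $V$ has the law of $V_k$. Define
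\[
Z=\big(-\sqrt n\,V^*f_0,\ V^*x_1,\ \dots,\ V^*x_s\big),\qquad F=V^*(0\oplus T^{-1})V .
\]
The matrix $F$ is invertible, since $f_0$ is not orthogonal to $x_n$ and so does not lie in the range of $V$. We claim that
\begin{equation}\label{eq:corner}
\big(E_s^*M^{-1}E_s\big)^{-1}=Z^*F^{-1}Z .
\end{equation}

For positive-definite $A$ and injective $E$, we have
\[
\min\{y^*Ay:\ E^*y=b\}=b^*(E^*A^{-1}E)^{-1}b .
\]
Let $b=(b_0,\dots,b_s)$. A vector $v\in\F^N$ equals $Xy$ for some $y$ with $E_s^*y=b$ if and only if
\[
(\sqrt n\,b_0,v)-\sum_{j=1}^sb_jx_j\in\operatorname{span}(x_{s+1},\dots,x_n).
\]
This is equivalent to $V^*(0,v)=Zb$. Minimizing $y^*My=v^*Tv$ once over $y$ and once over $v$ gives \eqref{eq:corner}.

Put $\zeta_i=\sqrt n\,V^*f_i$, so that $F=\sum_{i\ge1}w_i\zeta_i\zeta_i^*$. Lemmas~\ref{lem:moments} and~\ref{lem:isotropy} supply the hypotheses of Lemma~\ref{lem:sum}. The vectors $x_1,\dots,x_s$ are independent of $V$, so \eqref{eq:clt} applies to them. We conclude that $(Z,F)\Rightarrow(\mathcal Z,\mathcal F)$. Here $\mathcal Z$ is a standard Gaussian $k\times(s+1)$ matrix, independent of
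\[
\mathcal F=\theta_0I+\sum_{i\ge1}\theta_ih_ih_i^* .
\]
By non-degeneracy, $\mathcal F$ is almost surely invertible. Thus
\begin{equation}\label{eq:Gamma}
E_s^*M^{-1}E_s\Rightarrow\Gamma_s:=(\mathcal Z^*\mathcal F^{-1}\mathcal Z)^{-1}.
\end{equation}
The laws of the $\Gamma_s$ depend only on $\F$, $\nu$ and $\theta$.

To put $\Gamma_s$ in the form required by condition 1, we may therefore take $X$ Gaussian. Then $M^{-1}=n\sum_l\tau_l^{(n)}u_lu_l^*$, with a Haar distributed basis $(u_l)$ independent of the decreasing sequence $\tau^{(n)}$. By condition 2, $\sum_l\tau_l^{(n)}$ is tight. Along a subsequence, the $\tau^{(n)}_l$ and their sum converge jointly in distribution. Call the limits $\tau_l$ and $\tau_0+\sum_{l\ge1}\tau_l$, where $\tau_0\ge0$.

Apply Skorokhod's theorem, condition on the eigenvalues, and use Lemma~\ref{lem:sum} with the vectors $\sqrt n\,E_s^*u_l$. Its hypotheses hold because the basis is Haar distributed and $E_s^*E_s\to I$. We find that, for every $s$,
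\[
\Gamma_s\quad\text{has the law of}\quad\tau_0I+\sum_{l\ge1}\tau_lh_lh_l^*,\qquad h_l\in\F^{s+1}.
\]
In particular, $\tau_0$ is stochastically dominated by the reciprocal of a diagonal entry of $\Gamma_s^{-1}$. If $z$ is the corresponding column of $\mathcal Z$, this reciprocal is
\[
\frac1{z^*\mathcal F^{-1}z}\le\frac{z^*\mathcal Fz}{|z|^4}.
\]
The numerator has mean $k\sum_{i\ge0}\theta_i$, while $|z|^4/k^2\to1$ in probability as $s\to\infty$. Hence $\tau_0=0$. Since every $\Gamma_s$ is invertible, all $\tau_l$ with $l\ge1$ are positive.

So $\tau$ is a hard edge sequence. By \eqref{eq:Gamma}, condition 1 holds with this same $\tau$ for every admissible $\xi$ and every sequence $T_n$ with the given $\theta$. Lemma~\ref{lem:main} now gives Theorem~\ref{thm:main}.\qed

\section{Proofs of applications}\label{sec:applications}

\subsection{Proof of Theorem \ref{thm:products}}

We prove by induction on $m$ that \eqref{eq:main} holds for $M=Y^*Y$, jointly with the convergence of $\frac1n\Tr M^{-1}$ to $\sum_k\tau_k$, and that the law of $\tau$ does not depend on the entries. For $m=1$ this was shown in Section~\ref{sec:theorem}.

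For $m>1$, write $M=X_1^*TX_1$, with $T=(X_m\cdots X_2)^*(X_m\cdots X_2)$. Apply the induction hypothesis, with zero perturbation, to $T$ in dimension $n+\nu_1$. It shows that $T$ is invertible with probability tending to one, and on the complementary event we replace $T$ by $I$. It also shows that \eqref{eq:T} holds in distribution, with $\theta_0=0$ and with $(\theta_i)_{i\ge1}$ a hard edge sequence. This $\theta$ is non-degenerate. Conditioning as in Remark~\ref{rem:random} completes the induction. Section~\ref{sec:converse} then gives statements (ii) and (iii) of Theorem~\ref{thm:main}.

We turn to $S$. By passing to subsequences on which the assumptions hold almost surely, and conditioning, we may take $H_n$ deterministic. Let $\widehat D_n$ be the traceless part of $n^{-1/2}H_n$. By \eqref{eq:H}, $\|\widehat D_n\|_\HS\to1$, and
\[
n^{m+1}\lambda_k(S)=n\lambda_k(M+R_n\widehat D_n)+R_n\,n^{-1/2}\Tr H_n .
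\]
In case (i) we have $R_n\widehat D_n\to(0,0)$, and in case (ii) we have $R_n\widehat D_n\to(0,\sigma)$. The last term tends to zero in both cases, which gives the stated limits. For (iii), repeat the escape argument of Section~\ref{sec:converse}, using \eqref{eq:monotone} with $D=n^{-1/2}H_n$. For fixed $t$, the trace term tends to zero.

It remains to identify the limits for $\F=\C$. Since they are universal, we may take Gaussian factors and a GUE matrix $H_n$. The rescaled correlation kernel of the unperturbed matrix converges locally uniformly on $(0,\infty)^2$ to $\K_\nu$ \cite{KZ}. In the critical regime, the rescaled kernel of $S$ converges locally uniformly to \eqref{eq:CD} with $\K=\K_\nu$. This is \cite[Theorem 2.1(ii)]{CD} for $m=1$, after rescaling by $4$, and \cite[Theorem 2.2(ii)]{CD} for $m\ge2$; the uniformity is part of \cite[Lemma 1.2]{CD}. The eigenvalue processes therefore converge to the corresponding determinantal processes. Our limit points tend to $+\infty$ by Lemma~\ref{lem:pencil}, so convergence of the ordered eigenvalues also implies convergence of the point processes. The two limits coincide.\qed

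\subsection{Proofs of Theorems \ref{thm:vectors} and \ref{thm:invariant}}

For $T=I$, the $1/\tau_k$ are the hard edge limits of the real or complex Wishart ensemble. Ram\'irez and Rider \cite[Theorem 1]{RR} proved that these limits are almost surely distinct. So \eqref{eq:vectors} follows from Lemma~\ref{lem:main} and Section~\ref{sec:theorem}. The choices $D_n=f_nf_n^*-I/n$ and $D_n=A_n/\|A_n\|_\HS$ give parts (i) and (ii) of Theorem~\ref{thm:vectors}.

In Theorem~\ref{thm:invariant}, write $M^{-1}=n\sum_l\tau_l^{(n)}u_lu_l^*$, with an independent Haar distributed basis. Condition 1 follows from Lemma~\ref{lem:sum}, as in Section~\ref{sec:cond1}, and convergence in $\ell^1$ gives $\tau_0=0$. By Minkowski's inequality, the third moment of $(M^{-1})_{jj}$, given the eigenvalues, is at most $C(\sum_l\tau_l^{(n)})^3$. This bound is tight, so condition 2 holds and Lemma~\ref{lem:main} applies.\qed

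\end{document}
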